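# Exact pair momentum of Fulde-Ferrell states in an interacting Fermi gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-momentum pairing in a two-dimensional Fermi gas with equal Rashba and Dresselhaus spin-orbit coupling and crossed Zeeman fields, without the mean-field approximation. For any stable, smooth, spin-independent interaction of finite range, we prove that a fully gapped superfluid has pair momentum $\mathbf Q=-2k_rP\,\mathbf e_x$, where $k_r$ is the recoil momentum and $P$ is the spin polarization. We also prove a volume-independent lower bound on $P$, which is positive when the spin-orbit coupling and both fields are present. A gapped zero-momentum superfluid is then impossible at any interaction strength. For nodal states, we show that a deviation from this value of $\mathbf Q$ forces a quantified normal density at zero temperature. In particular, pairing perpendicular to the spin-orbit axis is always gapless.

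## I. Introduction

Raman lasers can give an ultracold Fermi gas an equal Rashba and Dresselhaus (ERD) spin-orbit coupling (SOC) of strength $\alpha$ [1,2]. They also supply two effective Zeeman fields, $h$ from the Rabi frequency and $h_x$ from the detuning. When all three are present, the Fermi surface has no center of inversion. An attractive gas is then expected to pair at a nonzero center-of-mass (CoM) momentum $\mathbf Q$, forming a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state [3].

This expectation comes from the two-body problem [4] and from mean-field theory [5-7]. In two dimensions, Wu, Guo, Zhang and Yi [7] found numerically that $h_x$ shifts the Bardeen-Cooper-Schrieffer (BCS) state to $Q_x<0$. Their phase diagram contains a gapped state (gFFLO$_x$), states with point nodes (np1, np2), states with gapless contours (ns1, ns2, mixed), and a state with perpendicular CoM momentum (FFLO$_y$). Later work on related models addressed the superfluid density [8], pairing fluctuations in the $T$-matrix approximation [9], thermodynamic relations for $\mathbf Q$ [10], and competing stripes [11]. Quantum Monte Carlo results exist for the Rashba gas without Zeeman fields [12]. We know of no corresponding result for the exact many-body ground state at nonzero detuning. The question matters because fluctuations are strong in two dimensions, and have been argued to destroy the conventional FFLO state [13].

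In this work, we establish the shift of the pair momentum in the full many-body theory and determine its value. Every fully gapped superfluid, and more generally every state without a normal component, obeys

$$
\mathbf Q=-2k_rP\,\mathbf e_x,\qquad k_r=\frac{m\alpha}{\hbar^2},\qquad P=\frac{n_\uparrow-n_\downarrow}{n_\uparrow+n_\downarrow}. \tag{1}
$$

We prove that $P$ is at least a constant times $\alpha^2h^2h_x$, so that $\mathbf Q$ is nonzero and has the sign found in Ref. [7]. For all other states, Eq. (1) is replaced by an inequality involving the normal density. The proofs need no weak-coupling or weak-field assumption.

Several ingredients are known. The absence of a ground-state current is Bloch's theorem [14], whose role in FFLO states is discussed in Refs. [3,15]. A counterpart of Eq. (1) holds for Bose condensates in Gross-Pitaevskii theory [16]. We use moment inequalities of Bogoliubov type [17], which have also been applied to gapped systems and to momentum densities [18]. Gioia and Wang showed that nonzero crystal momentum excludes a unique gapped ground state on a lattice [19]. The new steps here are a quantitative continuum bound on the momentum density in the frame of the pairs, the polarization bound, and their combination.

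We define the model in Sec. II and bound the polarization in Sec. III. In Sec. IV we determine the pair momentum and compare with the mean-field phases. Section V concerns trapped gases, and Sec. VI is a summary.

## II. Model

We set $\hbar=m=1$ and work in Fock space on a periodic square of area $\mathcal S=L^2$. With the conventions of Ref. [7],

$$
H=\sum_j\Big[\frac{k_j^2}{2}-\mu+(\alpha k_{x,j}-h_x)\sigma_j^z+h\sigma_j^x\Big]+\sum_{i<j}V(\mathbf r_i-\mathbf r_j). \tag{2}
$$

We take $\alpha,h,h_x>0$, since the other signs follow by symmetry, and let $L$ be a multiple of $2\pi/\alpha$. The potential is smooth, radial, and zero beyond a range $r_0$. Writing $T=\sum_jk_j^2/2$, we assume the stability condition

$$
\sum_{i<j}V(\mathbf r_i-\mathbf r_j)\ge-\theta T-\theta'N,\qquad 0\le\theta<1, \tag{3}
$$

with constants independent of $L$.

To select a condensate of CoM momentum $\mathbf Q$, we add a weak pairing source, as in Bogoliubov's method of quasi-averages:

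$$
H_\nu=H-\nu(B+B^\dagger),\qquad 
B^\dagger=\sum_{\mathbf p,\sigma,\sigma'}\varphi_{\sigma\sigma'}(\mathbf p)\,c^\dagger_{\mathbf p\sigma}c^\dagger_{-\mathbf p\sigma'} . \tag{4}
$$

Here $c_{\mathbf p\sigma}$ annihilates an atom of momentum $\mathbf k=\mathbf p+\mathbf Q/2$. The functions $\varphi_{\sigma\sigma'}$ are arbitrary Schwartz functions, so singlet and triplet pairing are both covered. Since $\|B\|\le\sum|\varphi|$, we have $\|B\|\le\beta\mathcal S$ for a constant $\beta$. In a finite box, $\mathbf Q/2$ is rounded to an allowed momentum.

The source conserves $\sum_j\mathbf p_j$, and we choose a ground state $\Psi$ of $H_\nu$ that is an eigenstate of this operator. A *limiting state* is obtained by taking $L\to\infty$ and then $\nu\to0$, along sequences on which the bounded averages below converge. We assume that its density $n$ is positive.

We call a limiting state *fully gapped* if, for each $\nu$ in the sequence, $\Psi$ is unique and has a gap $\gamma(\nu)>0$ independent of $L$. The gap may vanish as $\nu\to0$. This definition allows for the phonon, which is gapped only by the source.

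We first need some elementary bounds, which follow from the local exclusion principle [20]. Divide the box into cells of side $\ell$, containing $N_c$ atoms each. The Neumann levels of a cell are $\pi^2R^2/(2\ell^2)$, where $R^2$ is a sum of two squares. Including spin, at most $2(R+1)^2\le4R^2+4$ levels lie at or below a given $R$. The $j$th level thus has $R^2\ge j/4-1$, and

$$
T\ge\frac{\pi^2}{2\ell^2}\sum_c\Big(\frac{N_c^2}{8}-N_c\Big). \tag{5}
$$

Choose $r\le\ell\le2r$. Two atoms within distance $r$ lie in the same or in adjacent cells, so the number $Z_r$ of such pairs satisfies

$$
Z_r\le\frac92\sum_cN_c^2\le30r^2T+36N. \tag{6}
$$

Consequently, Eq. (3) holds whenever $30r_0^2\max(-V)<1$. This includes the usual regularization of the contact interaction of Ref. [7] by a narrow well of fixed shape. At fixed binding energy $E_b$, the product $r_0^2\max(-V)$ tends to zero logarithmically as $r_0\to0$ [21]. Every $E_b$ is therefore covered by sufficiently narrow wells.

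The vacuum is a trial state for $H_\nu$, so $\langle H\rangle\le2\nu\beta\mathcal S$. Equation (3) and completion of the square give $H\ge(1-\theta)T/2-CN$. Hence

$$
\langle T\rangle\le C'(\langle N\rangle+\nu\mathcal S).
$$

Equation (5) with $\ell=L$ now bounds $n$. By Eq. (6), both the kinetic energy and $Z_r$ are bounded per unit area, and also per particle in a limiting state. These bounds are uniform on bounded sets of $(\mu,\alpha,h,h_x)$.

At fixed $L$, the $N$-particle energy grows at least as $N^2$, while the source is bounded and changes $N$ by two. The spectrum is therefore discrete, and the components of $\Psi$ decay faster than any power of $N$. By elliptic regularity, $\Psi$ lies in the domain of every power of $T+N$, which justifies the commutators below.

Finally, the variational principle for $H_\nu$ gives, for every density matrix $\varrho$,

$$
\operatorname{Tr}\varrho H\ge\langle H\rangle-4\nu\beta\mathcal S. \tag{7}
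$$

## III. Spin polarization in the presence of ERD SOC and effective Zeeman fields

Without SOC, a gapped singlet superfluid stays unpolarized in a weak field. In this section we show that such a plateau is impossible for Eq. (2). Every limiting state, paired or not, satisfies

$$
\boxed{\,P\ge\frac{\alpha^2h^2h_x}{232\,M^2}\,} \tag{8}
$$

where $M$, given in Eq. (13), is bounded on bounded sets of $(\mu,\alpha,h,h_x)$.

Write $\overline O=\langle\sum_jO_j\rangle/\langle N\rangle$, and define

$$
a=-h\,\overline{\sigma^x},\qquad b=h_x\overline{\sigma^z}=h_xP,\qquad A=a-\alpha\,\overline{k_x\sigma^z}.
$$

We compare $\Psi$ with three trial states, all having the same particle-number distribution as $\Psi$. By Eq. (7), none lowers the energy per particle by more than $4\nu\beta/n$. This error vanishes in a limiting state, and we omit it.

For the first trial state, mix $\Psi$ equally with its image under $x\to-x$ combined with the spin flip $\prod_j\sigma_j^x$. This sets $\overline{\sigma^z}$ and $\overline{k_x\sigma^x}$ to zero and raises the energy per particle by $b$. Then rotate all spins about the $y$ axis by an angle $\vartheta$. The interaction is unchanged, and the total change of energy per particle is

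$$
b+A(1-\cos\vartheta)-\frac{h_xa}{h}\sin\vartheta\ge0 .
$$

Taking $\vartheta=0$ gives $b\ge0$. Minimizing over $\vartheta$ gives

$$
(h_xa/h)^2\le b\,(b+2A). \tag{9}
$$

For the second trial state, mix $\Psi$ equally with its image under $\prod_j\sigma_j^z$. This removes all one-body coherence between the two spin states and costs $a$. Then apply

$$
W=\exp\Big(i\alpha\sum_jx_j\sigma_j^z\Big),\qquad W^\dagger k_xW=k_x+\alpha\sigma^z,
$$

which respects the boundary conditions and commutes with $V$. The term in $h$ still has zero expectation value. The total energy change is

$$
a+\alpha\,\overline{k_x\sigma^z}+\tfrac32\alpha^2\ge0 .
$$

Thus $A\le2a+3\alpha^2/2$, and Eq. (9) becomes

$$
(h_xa/h)^2\le b\,(b+4a+3\alpha^2). \tag{10}
$$

The third trial state shows that $a$ and $b$ cannot both be small. The operator $WHW^\dagger$ is the sum of two parts. The first is $T+\sum V-(\mu+\alpha^2/2)N$, which is invariant under spin rotations and under $x\to-x$. The second consists of Zeeman terms linear in the Pauli matrices.

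Average $W\Psi$ over all spin rotations and over $x\to-x$, and transform back with $W^\dagger$. The resulting state $\tilde\varrho$ has zero Zeeman energy, so it costs $a+b$. It has no one-body coherence between $\sigma^z=\pm1$, and the two spin values are equally likely. Moreover,

$$
k_x=k'-\alpha\sigma^z,
$$

where the distribution of $k'$ is even and independent of spin.

Let $\kappa>0$ be an upper bound on $\overline{(k_x+\alpha\sigma^z)^2}$, and let $z$ be an upper bound on $\langle Z_{3r_0}\rangle/\langle N\rangle$. Both exist by Sec. II, and the averaging leaves both quantities unchanged. Apply to $\tilde\varrho$ the spin-dependent translation

$$
U_s=\exp\Big(-is\sum_jk_{x,j}\sigma_j^y\Big),\qquad 0\le s\le s_0=\min\Big\{r_0,\frac1{2\alpha},\frac1{\sqrt{8\kappa}}\Big\}.
$$

It commutes with $T$, and

$$
\begin{aligned}
U_s^\dagger\sigma^xU_s&=\sigma^x\cos2sk_x+\sigma^z\sin2sk_x,\\
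U_s^\dagger\sigma^zU_s&=\sigma^z\cos2sk_x-\sigma^x\sin2sk_x .
\end{aligned}
$$

The terms containing $\sigma^x$ have zero average in $\tilde\varrho$. The detuning energy stays zero because $k'$ is evenly distributed. The energies of the $h$ term and the SOC term change by

$$
\begin{aligned}
\delta E_h&=-h\sin(2s\alpha)\,\overline{\cos2sk'}\;\le\;-h\alpha s,\\
\delta E_\alpha&=\alpha\sin(2s\alpha)\,\overline{k'\sin2sk'}
+\alpha^2\big[1-\cos(2s\alpha)\,\overline{\cos2sk'}\big]\\
&\le\alpha^2(6\kappa+2\alpha^2)s^2 .
\end{aligned} \tag{11}
$$

In the first line we used $\sin u\ge5u/6$ for $0\le u\le1$, and $\overline{\cos2sk'}\ge1-2s^2\kappa\ge3/4$.

Under $U_s$, the pair potential becomes $V\big(\mathbf r_i-\mathbf r_j+s(\sigma_i^y-\sigma_j^y)\mathbf e_x\big)$. Its average is even in $s$, because $\tilde\varrho$ is invariant under $\prod_j\sigma_j^z$. Only pairs within distance $3r_0$ contribute, so Taylor's theorem gives

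$$
\delta E_V\le2z\|\partial_x^2V\|_\infty\,s^2 .
$$

The total energy change must be nonnegative. Therefore

$$
a+b\ge h\alpha s-Ms^2\qquad(0\le s\le s_0), \tag{12}
$$

$$
M=\alpha^2(6\kappa+2\alpha^2)+2z\|\partial_x^2V\|_\infty+\frac{h\alpha}{s_0}+h^2+h_x^2 . \tag{13}
$$

The last three terms of $M$ only weaken Eq. (12) and are added for convenience. The choice $s=h\alpha/(2M)\le s_0$ yields

$$
a+b\ge\eta\equiv\frac{h^2\alpha^2}{4M}.
$$

If $b\ge a$, then $b\ge\eta/2\ge\alpha^2h^2h_x^2/(8M^2)$, since $M\ge h_x^2$. If $b<a$, then $a>\eta/2$, and Eq. (10) gives

$$
b\ge\frac{h_x^2}{h^2}\,\frac{a^2}{5a+3\alpha^2}
\ge\frac{h_x^2}{h^2}\,\frac{\eta^2}{10\eta+12\alpha^2}
\ge\frac{\alpha^2h^2h_x^2}{232M^2},
$$

where the last step uses $M\ge h^2$. Dividing by $h_x$ proves Eq. (8).

## IV. Pair momentum of gapped and nodal FFLO states

We now relate $P$ to $\mathbf Q$. The link is the momentum density in the frame of the pairs,

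$$
\boldsymbol\Pi=\frac1{\mathcal S}\Big\langle\sum_j\mathbf p_j\Big\rangle,\qquad \mathbf p_j=\mathbf k_j-\frac{\mathbf Q}{2}.
$$

The particle current density is $\mathbf j=\boldsymbol\Pi+n\mathbf Q/2+\alpha nP\,\mathbf e_x$. Boost $\Psi$ by $\exp(i\mathbf u\cdot\sum_j\mathbf r_j)$, with $\mathbf u$ an allowed momentum. Equation (7) gives

$$
\mathbf u\cdot\mathbf j+\tfrac12nu^2\ge-4\nu\beta .
$$

For $L\to\infty$ this holds for all $\mathbf u$, so $|\mathbf j|^2\le8\nu\beta n$. In a limiting state, therefore,

$$
n\mathbf Q+2\alpha nP\,\mathbf e_x=-2\boldsymbol\Pi . \tag{14}
$$

It remains to show that a nonzero $\boldsymbol\Pi$ requires low-energy excitations. Fix an axis $\mathbf e=\mathbf e_x$ or $\mathbf e_y$ and an allowed wave number $0<q\le1/r_0$. A subscript $e$ denotes the component along $\mathbf e$. Consider the Fourier component of the momentum density,

$$
D_q=\sum_{\mathbf p,\sigma}\Big(p_e+\frac q2\Big)c^\dagger_{\mathbf p+q\mathbf e,\sigma}c_{\mathbf p\sigma}
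=\frac12\sum_j\{e^{iqr_{e,j}},p_{e,j}\}.
$$

It satisfies $D_q^\dagger=D_{-q}$ and

$$
[D_{-q},D_q]=2q\sum_jp_{e,j}. \tag{15}
$$

The vectors $D_{\pm q}\Psi$ are orthogonal to $\Psi$, since their momenta differ from its momentum by $\pm q\mathbf e$. With $E_0$ the ground-state energy of $H_\nu$, define

$$
m_l=\frac1{\mathcal S}\sum_\pm\big\langle D_{\pm q}\Psi\big|(H_\nu-E_0)^l\big|D_{\pm q}\Psi\big\rangle . \tag{16}
$$

The moment $m_{-1}\equiv\chi_e(q)$, which may be infinite, is the static response of the momentum density while the source holds the condensate fixed. Its long-wavelength limit is the normal density in Landau's sense:

$$
\rho_e=\liminf_{\nu\to0}\,\liminf_{q\to0}\,\liminf_{L\to\infty}\chi_e(q). \tag{17}
$$

This differs from the normal density defined through the current response, which SOC makes nonzero even without gapless quasiparticles [22].

The moment $m_0$ is a sum of two nonnegative terms, whose difference is fixed by Eq. (15). Hence

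$$
m_0\ge2q|\Pi_e|. \tag{18}
$$

In contrast, $m_1=\mathcal S^{-1}\langle[D_{-q},[H_\nu,D_q]]\rangle$ is of second order in $q$. To see this, we evaluate the three parts of $H_\nu$ in turn.

For a one-body term with matrix $F(\mathbf p)$, the double commutator is the one-body operator with matrix

$$
\begin{aligned}
\mathcal LF={}&qp_e\big[F(\mathbf p+q\mathbf e)-F(\mathbf p-q\mathbf e)\big]\\
&+\Big(p_e^2+\frac{q^2}4\Big)\big[F(\mathbf p+q\mathbf e)+F(\mathbf p-q\mathbf e)-2F(\mathbf p)\big].
\end{aligned}
$$

For the one-body part of Eq. (2), this equals

$$
q^2\Big[3p_e^2+p_e\big(Q_e+2\alpha\,\mathbf e\cdot\mathbf e_x\,\sigma^z\big)+\frac{q^2}{4}\Big]. \tag{19}
$$

For the interaction, write $V_{ij}=V(\mathbf r_i-\mathbf r_j)$. Then $[V_{ij},D_q]=i(e^{iqr_{e,i}}-e^{iqr_{e,j}})\,\partial_eV$. In the second commutator the terms in $\partial_eV$ cancel, leaving

$$
[D_{-q},[V_{ij},D_q]]=2\big[1-\cos q(r_{e,i}-r_{e,j})\big]\,\partial_e^2V. \tag{20}
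$$

The sum over pairs is bounded in absolute value by $q^2r_0^2\|\partial_e^2V\|_\infty Z_{r_0}$.

For the source, suppressing spin indices, we have

$$
[D_q,B^\dagger]=\sum_{\mathbf p}\Big(p_e+\frac q2\Big)\big[\varphi(\mathbf p)-\varphi(\mathbf p+q\mathbf e)\big]c^\dagger_{\mathbf p+q\mathbf e}c^\dagger_{-\mathbf p}.
$$

A second commutation shows that $[D_{-q},[B^\dagger,D_q]]$ is $B^\dagger$ with $\varphi$ replaced by $\mathcal L\varphi$. The double commutator with $B$ is its adjoint. Since $\mathcal L\varphi/q^2$ decays rapidly, uniformly in $q$, the source contributes $O(\nu q^2)$ to $m_1$.

Combining these three results with the bounds of Sec. II gives

$$
m_1\le Kq^2, \tag{21}
$$

where $K$ is a positive constant independent of $L$, $q$ and small $\nu$.

The Cauchy-Schwarz inequality gives $m_0^2\le m_1m_{-1}$. Also, the lowest excitation energy $\omega(q)$ at momentum transfer $\pm q\mathbf e$ is at most $m_1/m_0$. Equations (18) and (21) therefore imply

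$$
4\Pi_e^2\le K\chi_e(q),\qquad \omega(q)\le\frac{Kq}{2|\Pi_e|}, \tag{22}
$$

the second for $\Pi_e\ne0$. Taking limits and using Eq. (14), we find that every limiting state obeys

$$
\boxed{\,n^2(Q_x+2\alpha P)^2\le K\rho_x,\qquad n^2Q_y^2\le K\rho_y\,}. \tag{23}
$$

For a fully gapped state, $\chi_e(q)\le m_1/\gamma^2\le Kq^2/\gamma^2$, and so $\rho_x=\rho_y=0$. Together with Eq. (8), this gives the following conclusions.

(i) *A state with zero normal density, in particular any fully gapped state, obeys Eq. (1).* Its CoM momentum satisfies

$$
Q_y=0,\qquad \frac{\alpha^3h^2h_x}{116\,M^2}\le-Q_x=2\alpha P\le2\alpha. \tag{24}
$$

(ii) *There is no fully gapped BCS state.* If $\mathbf Q=0$, then $\Pi_x=-\alpha nP\ne0$ and

$$
\rho_x\ge\frac{4\alpha^2n^2P^2}{K}>0 .
$$

By Eq. (22) with $q=2\pi/L$, the gap of $H_\nu$ is $O(1/L)$ for every sufficiently small fixed $\nu$ in the sequence.

(iii) *An FFLO$_y$ state is never fully gapped.* Any state with $Q_y\neq0$ has $\rho_y\ge n^2Q_y^2/K$.

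(iv) *At fixed density, $|Q_x|$ is nondecreasing in $h_x$ among states with zero normal density.* This remains true across phase transitions. To prove it, take two such states at $(\mu,h_x)$ and $(\mu',h_x')$, with the same $\alpha$, $h$, $V$ and sequence of boxes. Using each as a trial state for the other in Eq. (7) gives

$$
(\mu-\mu')(n-n')+(h_x-h_x')(nP-n'P')\ge0 .
$$

For $n=n'$, the claim follows from Eq. (1).

The derivation of Eq. (23) does not use the ERD form of the coupling. It applies unchanged to any one-body Hamiltonian $k^2/2+\boldsymbol{\mathcal A}\cdot\mathbf k+\mathcal Z$ with constant Hermitian spin matrices $\boldsymbol{\mathcal A}$ and $\mathcal Z$, including Rashba SOC. Zero normal density then implies $\mathbf Q=-2\overline{\boldsymbol{\mathcal A}}$. Without SOC, a fully gapped state must have $\mathbf Q=0$.

It is instructive to compare with the mean-field phases of Ref. [7]. There, stationarity of the thermodynamic potential in $\mathbf Q$ is the condition $\mathbf j=0$, so Eq. (14) holds. Let $N_-(\mathbf p)$ be the number of negative eigenvalues of the $4\times4$ Bogoliubov-de Gennes matrix. The trace of the Nambu density matrix gives $n_{\mathbf p}+2-n_{-\mathbf p}=N_-(\mathbf p)$, where $n_{\mathbf p}$ is the occupation summed over spin. Hence

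$$
\boldsymbol\Pi=\frac12\int\frac{d^2p}{(2\pi)^2}\,\mathbf p\,\big[N_-(\mathbf p)-2\big]. \tag{25}
$$

The integrand vanishes outside the regions bounded by gapless contours. The mean-field gFFLO$_x$, np1 and np2 states therefore obey Eq. (1). In the ns1, ns2, mixed and FFLO$_y$ states, the deviation from Eq. (1) measures the momentum enclosed by the contours. Equation (23) is the form of this distinction that holds in the interacting gas.

The powers in Eq. (8) also agree with mean-field theory. There, $P$ is even in $\alpha$ and $h$ and odd in $h_x$. At weak fields it vanishes if $\alpha=0$ or $h=0$, because the Zeeman term then commutes with the rest of a gapped quasiparticle Hamiltonian. The lowest term allowed in its expansion is thus $\alpha^2h^2h_x$.

## V. Pair momentum in a trapping potential

Equation (1) contains no interaction parameter, which makes it useful experimentally. Under the local density approximation, any shell of a trapped cloud with zero normal density has

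$$
Q_x(\mathbf r)=-2k_r\,\frac{n_\uparrow(\mathbf r)-n_\downarrow(\mathbf r)}{n_\uparrow(\mathbf r)+n_\downarrow(\mathbf r)}. \tag{26}
$$

Spin-resolved density images then determine the pair momentum without knowledge of $E_b$ or of the order parameter. At a first-order boundary between two such shells, the jumps satisfy $\Delta Q_x=-2k_r\Delta P$.

The pair momentum can be measured independently by momentum-resolved radio-frequency spectroscopy [6]. By Eq. (23), a discrepancy with Eq. (26) at zero temperature would signal a normal component. Unlike Secs. III and IV, this application relies on the local density approximation, which we have not justified.

## VI. Summary

We have determined the pair momentum of gapped superfluids in the exact many-body theory of a two-dimensional Fermi gas with ERD SOC and crossed Zeeman fields. It is fixed by the polarization through Eq. (1), and it is bounded away from zero by Eq. (24). The replacement of the gapped BCS state by an FFLO state, found numerically in mean-field theory [7], thus holds for every interaction in the class of Sec. II. Any other value of the pair momentum requires a normal density bounded below by Eq. (23).

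These results constrain which superfluids can occur. They do not prove that the gas is superfluid at given parameters, locate phase boundaries, or determine the momenta in stripe states with several Fourier components. They also leave open a gapless state in which $\mathbf Q$ happens to vanish. Finally, $K$ and $M$ depend on the potential and are not shown to stay finite as $r_0\to0$, although Eq. (1) itself is independent of the range.
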